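\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\field}{\mathsf{k}}
\newcommand{\IH}{\mathbb{IH}_{\field}}
\newcommand{\IHP}{\mathbb{IH}^{\geq}_{\field}}
\newcommand{\AIHP}{\mathsf{a}\mathbb{IH}^{\geq}_{\field}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\circuit}[3]{\langle #1\mid #2\mid #3\rangle}
\newcommand{\cp}{\mathsf{cp}}
\newcommand{\dc}{\mathsf{dc}}
\newcommand{\add}{\mathsf{add}}
\newcommand{\zero}{\mathsf{zero}}
\newcommand{\one}{\mathsf{one}}
\newcommand{\Geq}{\mathsf{geq}}
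\newcommand{\Leq}{\mathsf{leq}}
\newcommand{\id}{\mathit{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\eqv}{\dashv\vdash}

\title{Diagrammatic Polyhedral Algebra on a Single Wire}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that the axioms of Bonchi, Di Giorgio and Soboci\'nski are complete for polyhedral cones and for polyhedra, over any ordered field. One argument serves both theories. It reduces every inclusion to the case of a single wire, and needs no polar duality, finitely generated cones or homogenisation.
\end{abstract}

\section{Introduction}

Networks of many kinds, from signal flow graphs to electrical circuits, are designed as pictures and then analysed as equations. \emph{String diagrams}~\cite{Selinger} remove the need for this change of language: the picture is itself a term, its meaning is built from the meanings of its parts, and it can be rewritten by local laws. The laws are \emph{complete} when they prove every inclusion that holds between the meanings of diagrams.

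For linear systems, complete laws are provided by the theory $\IH$ of Interacting Hopf Algebras~\cite{BaezErbele,IH,Refinement}. Wires carry elements of a field $\field$, and the generators copy, discard, add, emit zero and multiply by scalars. Bonchi, Di Giorgio and Soboci\'nski~\cite{DPA} adjoined a generator $\Geq$, which requires the value on its left to be at least the value on its right, and then the constant $\one$ of~\cite{GAA}. Their main theorem is that, over every ordered field, the resulting theories $\IHP$ and $\AIHP$ are sound and complete and express exactly the \emph{polyhedral cones} and the \emph{polyhedra}. It underlies diagrammatic accounts of linear programming~\cite{Farkas} and of piecewise-linear relations~\cite{GPLA}.

Their proof, the only one we know of, has several stages. A diagrammatic Fourier--Motzkin elimination gives a first normal form. A polar operator is then defined and shown to respect every axiom. It yields a second normal form, by generators, and two such forms are compared by moving a non-negative matrix through $\Geq$. This settles cones. Non-empty polyhedra are reduced to cones by homogenisation, and empty polyhedra receive a separate argument.

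\medskip

In this paper we show that the first normal form is enough. It presents the larger side of an inclusion as an intersection of half-spaces $f\geq 0$. To prove that a diagram lies in one of them, we put the value of $f$ on a new wire, hide all the other wires, and normalise again. What remains is a list of bounds on one number, and it suffices to look at the greatest lower bound.

For instance, to derive $3x-1\geq 0$ from $x+y\geq 1$ and $x\geq y$, set $t=3x-1$. Eliminating $x$ and $y$ leaves $t\geq \frac12$, and the axiom $1\geq 0$ finishes the job.

We also prove the normal form afresh. Instead of redrawing diagrams we give names to their wires, so that the axioms become the familiar rules for manipulating inequalities. The only theorem we import is the one for $\IH$, which says nothing about order and is assumed in~\cite{DPA} as well.

The ingredients have a history. The axioms, and the use of Fourier--Motzkin elimination to reach a normal form, come from~\cite{DPA}. Our Lemma~\ref{lem:interpolation} corresponds to the generalised spider of that paper, where its first proof is credited to Boisseau. In the theory of ordered groups it is the standard extension of Riesz interpolation to finite families~\cite[Ch.~2]{Goodearl}; interpolation is also combined with elimination in~\cite{JiangLuli}, for smooth functions. Reading diagrams as existential conjunctive formulas is well established~\cite{CarboniWalters,GCQ,FongSpivak}. Obtaining the consequences of linear inequalities by elimination, and projecting onto an objective variable, are classical techniques~\cite{Kuhn,Williams}. Our contribution is to carry out this projection inside the calculus, where it replaces all the later stages of the original proof.

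\medskip

We fix terminology in \S\ref{sec:props} and state what we need about linear relations in \S\ref{sec:linear}. The two polyhedral theories and the whole proof are in \S\ref{sec:poly}.

\section{Props and Inequality Theories}\label{sec:props}

A \emph{prop} is a symmetric strict monoidal category whose objects are the natural numbers, with addition as monoidal product. We write $c;d$ for composition from left to right, $c\oplus d$ for the monoidal product and $\sigma_{n,m}$ for the symmetry. A prop is \emph{ordered} if its homsets are posets and both operations are monotone.

A \emph{theory} consists of generators and axioms $c\subseteq d$, an equation counting as two axioms. Its \emph{circuits} are the terms built from generators, identities and symmetries, modulo the laws of symmetric monoidal categories. Provable inclusion is the least preorder that contains the axioms and is preserved by $;$ and $\oplus$. Identifying circuits that are provably included in each other gives an ordered prop, which carries the name of the theory. Between circuits, $\subseteq$ and $=$ always mean \emph{provable} inclusion and equality.

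Throughout, $\field$ is an arbitrary ordered field.

\begin{definition}
The ordered prop $\mathsf{Rel}_\field$ has as arrows $n\to m$ the subsets of $\field^n\times\field^m$, with relational composition, cartesian product and set inclusion. An arrow is a \emph{linear relation} if it is a vector subspace, a \emph{polyhedron} if it has the form $\{v\mid Av+b\geq 0\}$ for a matrix $A$ and a vector $b$, and a \emph{polyhedral cone} if it has this form with $b=0$. We write $\mathsf{P}_\field$ for the polyhedra and $\mathsf{PC}_\field$ for the polyhedral cones.
\end{definition}

Assigning a relation to each generator determines a semantics $\sem{c}$ in $\mathsf{Rel}_\field$ for each circuit $c$. A theory is \emph{sound} if $c\subseteq d$ implies $\sem c\subseteq\sem d$, and \emph{complete} if the converse holds.

\section{The Theory of Linear Relations}\label{sec:linear}

The generators of $\IH$ are
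\[
\cp\colon 1\to 2,\qquad \dc\colon 1\to 0,\qquad \add\colon 2\to 1,\qquad \zero\colon 0\to 1,\qquad k\colon 1\to 1\quad(k\in\field),
\]
and their mirror images $\cp^\op$, $\dc^\op$, and so on. The first five denote the graphs of copying, discarding, addition, the constant $0$ and multiplication by $k$. The mirror images denote the converse relations. The axioms are listed in~\cite[Fig.~1]{DPA}, and we use them only through the following result.

\begin{theorem}[\cite{BaezErbele,IH}; \cite{Refinement} for inclusions]\label{thm:IH}
The circuits of $\IH$ denote exactly the linear relations. For circuits $c,d\colon n\to m$ of $\IH$, we have $c\subseteq d$ if and only if $\sem c\subseteq\sem d$.
\end{theorem}

We may therefore use a linear relation as a circuit, in $\IH$ and in any extension of it. Such circuits are composed and compared just as the relations are.

In particular, the diagonal $\{(y,y)\mid y\in\field^m\}$ gives circuits $\mathsf{cup}_m\colon 0\to 2m$ and $\mathsf{cap}_m\colon 2m\to 0$ with $(\id_m\oplus\mathsf{cup}_m);(\mathsf{cap}_m\oplus\id_m)=\id_m$. The \emph{bending} of $c\colon n\to m$ is the circuit $\widehat c=(c\oplus\id_m);\mathsf{cap}_m\colon n+m\to 0$. We can recover $c$ from it:
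\begin{equation}\label{eq:unbend}
c=(\id_n\oplus\mathsf{cup}_m);(\widehat c\oplus\id_m).
\end{equation}
Hence $c\subseteq d$ if and only if $\widehat c\subseteq\widehat d$.

\section{The Theories of Polyhedral Cones and Polyhedra}\label{sec:poly}

The theory $\IHP$ extends $\IH$ with a generator $\Geq\colon 1\to 1$, denoting $\{(x,y)\mid x\geq y\}$, and with the upper block of Figure~\ref{fig:axioms}. The theory $\AIHP$ further adds $\one\colon 0\to 1$, denoting the constant $1$, and the lower block.\footnote{In~\cite{DPA} these axioms are drawn as pictures. The terms in Figure~\ref{fig:axioms} were reconstructed from the accompanying text and from memory, without the drawings at hand. Completeness uses them only through (dup), (del), the left-to-right inclusions of (P1) and (P3), and the rules~\eqref{eq:rules}, so these are what a reader should compare with the pictures.} In the figure, $\Leq$ abbreviates the opposite circuit $(\mathsf{cup}_1\oplus\id_1);(\id_1\oplus\Geq\oplus\id_1);(\id_1\oplus\mathsf{cap}_1)$.

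\begin{figure}[ht]
\[
\begin{array}{l@{\qquad}l}
\text{(P1)} & \Geq;\cp\ \subseteq\ \cp;(\Geq\oplus\Geq)\\[2pt]
\text{(P2)} & \add;\Geq\ =\ (\Geq\oplus\Geq);\add\\[2pt]
\text{(P3)} & \Geq;\dc\ =\ \dc\\[2pt]
\text{(P4)} & \zero\ \subseteq\ \zero;\Geq\\[2pt]
\text{(P5)} & k;\Geq\ =\ \Geq;k\qquad (k>0)\\[2pt]
\text{(P6)} & (-1);\Geq\ =\ \Leq;(-1)\\[2pt]
\text{(antisym)} & \cp;(\Leq\oplus\Geq);\cp^\op\ \subseteq\ \id_1\\[2pt]
\text{(spider)} & \Geq^{\oplus 2};\cp^\op;\cp;\Geq^{\oplus 2}\ =\ \cp^{\oplus 2};\Geq^{\oplus 4};(\id_1\oplus\sigma_{1,1}\oplus\id_1);(\cp^\op)^{\oplus 2}\\[2pt]
\text{(direction)} & (\Leq\oplus\Leq);\cp^\op;\dc\ =\ \dc\oplus\dc\\[4pt]
\hline\\[-8pt]
\text{(dup)} & \one;\cp\ =\ \one\oplus\one\\[2pt]
\text{(del)} & \one;\dc\ =\ \id_0\\[2pt]
(\varnothing) & (\one;\zero^\op)\oplus\id_1\ =\ (\one;\zero^\op)\oplus(\dc;\dc^\op)\\[2pt]
\text{(AP1)} & \one;\Geq;\zero^\op\ =\ \id_0
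\end{array}
\]
\caption{The axioms of~\cite{DPA}, written as terms.}\label{fig:axioms}
\end{figure}

Both theories are sound, since each axiom is an elementary fact about ordered fields. For (spider) and (direction), the intermediate value can be taken to be the larger of the two lower bounds.

We treat the two theories together, as the \emph{conic} and the \emph{affine} case. In the conic case, the symbol $\unit$ introduced below and the wire that carries it are omitted, and the lower block of axioms is never used.

\subsection{Naming the Wires}

A \emph{form} is a $\field$-linear combination of variables and of one further symbol $\unit$. A \emph{constraint} is an equation $f=g$ or an inequality $f\succeq g$ between forms. A \emph{formula} is an expression $\exists z.\,\Gamma$, where $z$ is a list of variables and $\Gamma$ is a finite list of constraints. Either list may be empty, and $\top$ is the formula with no constraints. Bound variables are renamed freely. The conjunction $(\varphi,\psi)$ is formed by renaming bound variables apart and concatenating. A \emph{solution} of a formula is an assignment to its free variables that makes it true in $\field$, with $\succeq$ read as $\geq$ and $\unit$ as $1$.

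A \emph{boundary} for $\varphi$ is a pair of disjoint lists $x,y$ of distinct variables that together contain the free variables of $\varphi$, and none of the bound ones. We turn a formula with a boundary into a circuit by collecting all its linear content in a single relation.

\begin{definition}\label{def:circuit}
Let $\varphi$ have inequalities $f_1\succeq g_1,\dots,f_p\succeq g_p$ and a boundary $x,y$ of lengths $n,m$. Its \emph{wiring} is the linear relation $L\colon 1+n\to 2p+m$ consisting of the values taken by
\[
\bigl((\unit,x),\ (f_1,g_1,\dots,f_p,g_p,y)\bigr)
\]
as all the variables, \emph{and also $\unit$}, range over $\field$ subject to the equations of $\varphi$. With $G=\widehat{\Geq}\colon 2\to 0$, we put
\[
\circuit{x}{\varphi}{y}\ =\ (\one\oplus\id_n);L;(G^{\oplus p}\oplus\id_m).
\]
\end{definition}

This circuit denotes the set of pairs $(x,y)$ that solve $\varphi$. By Theorem~\ref{thm:IH} it depends only on the wiring. The order of the inequalities is immaterial, by naturality of the symmetry.

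\begin{lemma}\label{lem:naming}
In the following, differently named lists are disjoint.
\begin{enumerate}
\item $\circuit{x}{\varphi}{y};\circuit{y}{\psi}{w}=\circuit{x}{\exists y.(\varphi,\psi)}{w}$.
\item $\circuit{x}{\varphi}{y}\oplus\circuit{x'}{\psi}{y'}=\circuit{xx'}{\varphi,\psi}{yy'}$.
\item Every circuit is equal to one of the form $\circuit{x}{\varphi}{y}$.
\end{enumerate}
\end{lemma}
\begin{proof}
For item 1, let $\varphi,\psi$ have wirings $L,L'$ and $p,q$ inequalities, and let $x,y,w$ have lengths $n,m,r$. Slide the two copies of $\one$ to the left and all copies of $G$ to the right, then merge the former by (dup). The result is $(\one\oplus\id_n);K;(G^{\oplus(p+q)}\oplus\id_r)$, where
\[
K=(\cp\oplus\id_n);(\id_1\oplus L);(\sigma_{1,2p}\oplus\id_m);(\id_{2p}\oplus L').
\]
This linear relation imposes the equations of both formulas, with shared values for $\unit$ and $y$. It is therefore the wiring of $\exists y.(\varphi,\psi)$. Item 2 is proved by the same sliding and merging, with only $\unit$ shared.

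For item 3 it remains to treat the basic circuits. A linear relation $R$, such as a generator of $\IH$, an identity or a symmetry, is defined by a list $\Gamma$ of homogeneous equations. The wiring of $\Gamma$ is $\dc\oplus R$, so $R=\circuit{x}{\Gamma}{y}$ by (del). Next, $\one=\circuit{}{y=\unit}{y}$, as the wiring is $\id_1$. Finally, the wiring of $x\succeq y$ is $\dc\oplus\id_1\oplus\mathsf{cup}_1$, so $\Geq=\circuit{x}{x\succeq y}{y}$ by (del) and~\eqref{eq:unbend}.
\end{proof}

Thus the formula of a circuit is found by naming its wires, writing down the constraints of each generator, and quantifying the inner wires.

Write $\varphi\vdash\psi$ if $\circuit{x}{\varphi}{y}\subseteq\circuit{x}{\psi}{y}$ for some common boundary, and $\varphi\eqv\psi$ if this holds in both directions. By soundness, $\varphi\vdash\psi$ implies that solutions of $\varphi$ are solutions of $\psi$. The next lemma says that $\vdash$ obeys the usual rules for conjunction and existential quantification.

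\begin{lemma}\label{lem:logic}\leavevmode
\begin{enumerate}
\item If $\varphi\vdash\psi$, then the inclusion holds for every common boundary. Hence $\vdash$ is a preorder.
\item If $\varphi\vdash\psi$, then $\exists w.(\theta,\varphi[f/x])\vdash\exists w.(\theta,\psi[f/x])$ for every formula $\theta$, list $w$, and substitution of forms $f$ for free variables $x$.
\item We have $\varphi[f/t]\vdash\exists t.\varphi$. Also, $\varphi$ entails any formula obtained from it by deleting an equation, appending a linear combination of its equations, rewriting an inequality by means of its equations, or adding or removing a vacuous quantifier.
\item A formula entails any formula obtained from it by duplicating or deleting an inequality.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:naming}, the bending of $\circuit{x}{\varphi}{y}$ is $\circuit{xy}{\varphi}{}$. So we may assume that the right-hand list of every boundary is empty.

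Suppose $\circuit{x}{\varphi}{}\subseteq\circuit{x}{\psi}{}$, with $x$ renamed so as to avoid $\theta$, $f$ and $w$. Precompose both sides with $\circuit{u}{\exists w.(\theta,x=f)}{x}$, for any $u$ that makes this a boundary. By Lemma~\ref{lem:naming} the left side becomes the circuit of $\exists xw.(\theta,x=f,\varphi)$, which has the same wiring as $\exists w.(\theta,\varphi[f/x])$. The right side is similar, and item 2 follows. Item 1 is the special case where $\theta$ and $w$ are empty, and $f$ undoes the renaming on the free variables of $\varphi,\psi$ and is $0$ on the rest of $x$.

Each operation in item 3 preserves or enlarges the wiring, so Theorem~\ref{thm:IH} applies.

For item 4, naming the wires of (P1) gives $x\succeq y,\,y'=y\ \vdash\ x\succeq y,\,x\succeq y'$. Substituting $y$ for $y'$ duplicates $x\succeq y$. Item 3 and (P3) give $x\succeq y\vdash\exists y'.\,x\succeq y'\vdash\top$, which deletes it. By item 2, both steps can be made on any inequality of any formula.
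\end{proof}

From now on we can argue as in ordinary algebra. To prove $\varphi\vdash\psi$, start with the constraints of $\varphi$. Whenever they include an instance of the premises of a known entailment, append its conclusions, with fresh names for the witnesses; formally, duplicate the premises and rewrite one copy by item 2. Stop when the constraints of $\psi$ are present, with some forms in place of its bound variables. Items 3 and 4 then discard the rest and restore the quantifiers.

Naming the wires of the remaining axioms gives the following rules.
\begin{equation}\label{eq:rules}
\begin{array}{l@{\qquad}r@{\ \ \vdash\ \ }l}
\text{(P2)} & x\succeq x',\ y\succeq y' & x+y\succeq x'+y'\\[2pt]
\text{(P2$'$)} & x+y\succeq w & \exists x'.(x\succeq x',\ y\succeq w-x')\\[2pt]
\text{(P4)} & \top & 0\succeq 0\\[2pt]
\text{(P5)} & x\succeq y & kx\succeq ky\qquad(k>0)\\[2pt]
\text{(P6)} & x\succeq y & -y\succeq -x\\[2pt]
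\text{(antisym)} & x\succeq y,\ y\succeq x & x=y\\[2pt]
\text{(spider)} & (x_i\succeq y_j)_{i,j=1,2} & \exists t.(x_1\succeq t,\ x_2\succeq t,\ t\succeq y_1,\ t\succeq y_2)\\[2pt]
\text{(direction)} & \top & \exists t.(t\succeq x,\ t\succeq y)\\[2pt]
(\varnothing) & \unit=0 & x=y\\[2pt]
\text{(AP1)} & \top & \unit\succeq 0
\end{array}
\end{equation}
For example, axiom (P5) reads $kx\succeq w\eqv\exists y'.(x\succeq y',\,w=ky')$, and the rule follows by taking $w=ky$ and the witness $y'=y$. The first two rules are the two inclusions of axiom (P2).

\subsection{Elimination and Normal Form}

\begin{lemma}\label{lem:order}\leavevmode
\begin{enumerate}
\item $\top\vdash x\succeq x$.
\item If $f'-g'=k(f-g)$ with $k>0$, then $f\succeq g\eqv f'\succeq g'$.
\item $x\succeq y,\ y\succeq w\ \vdash\ x\succeq w$.
\item $x=y\ \eqv\ x\succeq y,\ y\succeq x$.
\end{enumerate}
\end{lemma}
\begin{proof}
By (P4) we have $x+(-x)\succeq 0$, so (P2$'$) gives $y$ with $x\succeq y$ and $-x\succeq -y$. Then $y\succeq x$ by (P6) and $y=x$ by (antisym), which proves item 1. For item 2, scale $f\succeq g$ by $k$ and add $h\succeq h$, where $h=g'-kg$; the converse is symmetric. For item 3, add the premises to get $x+y\succeq y+w$ and apply item 2. Item 4 is item 1 together with (antisym).
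\end{proof}

\begin{lemma}[Interpolation]\label{lem:interpolation}
Let $p,q\geq 0$ and let $l_1,\dots,l_p,u_1,\dots,u_q$ be forms without $t$. Then
\[
\exists t.\bigl((t\succeq l_i)_{i},\ (u_j\succeq t)_{j}\bigr)\ \eqv\ (u_j\succeq l_i)_{i,j}.
\]
\end{lemma}
\begin{proof}
From left to right, use transitivity (Lemma~\ref{lem:order}.3). For the converse we find $t$ by induction on $p+q$.

Suppose $p,q\leq 2$. If both are positive, use (spider), repeating a bound if necessary. If $q=0$, use (direction). If $p=0$, then (direction) gives $s$ above the forms $-u_j$, and $t=-s$ works by (P6).

Suppose $p\geq 3$. The case $(2,q)$ gives $s$ above $l_1,l_2$ and below every $u_j$. The case $(p-1,q)$ then gives $t$ above $s,l_3,\dots,l_p$ and below every $u_j$. By transitivity, $t$ is above $l_1$ and $l_2$ too. The case $q\geq 3$ is symmetric.
\end{proof}

\begin{theorem}[Normal Form]\label{thm:nf}
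For every formula $\varphi$ there are forms $f_1,\dots,f_r$ in its free variables such that $\varphi\eqv f_1\succeq 0,\dots,f_r\succeq 0$.
\end{theorem}
\begin{proof}
Replace each equation by two inequalities, using Lemma~\ref{lem:order}.4. Let $t$ be a bound variable. According to the sign of the coefficient of $t$, Lemma~\ref{lem:order}.2 puts each inequality in one of the shapes
\begin{equation}\label{eq:shapes}
t\succeq l,\qquad u\succeq t,\qquad h\succeq 0,
\end{equation}
where $l,u,h$ do not contain $t$. Lemma~\ref{lem:interpolation} removes $t$. Repeat until no bound variable is left, and move everything to the left of $\succeq$ by Lemma~\ref{lem:order}.2.
\end{proof}

\subsection{Completeness and Expressivity}

Completeness for one wire can be read off the normal form. We identify a form $k\unit$ with the scalar $k$; in the conic case the only such constant is $0$.

\begin{lemma}[One wire]\label{lem:onewire}
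Let $\chi$ have no free variable other than $t$. If every solution $t\in\field$ of $\chi$ is non-negative, then $\chi\vdash t\succeq 0$.
\end{lemma}
\begin{proof}
By Theorem~\ref{thm:nf} we may assume that $\chi$ is a list of inequalities of the shapes~\eqref{eq:shapes}, in which all the $l,u,h$ are now constants. By soundness, this does not change its solutions. Let $l_1,\dots,l_p$ be the lower bounds.

Suppose $\chi$ has a solution $t_1$; in the conic case $0$ is always one. Put $t_0=\max(-1,l_1,\dots,l_p)$. Then $t_0$ satisfies the lower bounds, and it satisfies the other constraints because $t_0\leq t_1$. So $t_0$ is a solution, whence $t_0\geq 0$, and thus $l_i\geq 0$ for some $i$. We can derive $l_i\succeq 0$, by (P4) if $l_i=0$ and by (AP1) and (P5) otherwise. Transitivity gives $t\succeq 0$.

Suppose $\chi$ has no solution. The normal form of $\exists t.\chi$ is a list of inequalities between constants, and by soundness one of them is false. So $\chi\vdash h\succeq 0$ for some $h<0$. Lemma~\ref{lem:order}.2 turns this into $0\succeq\unit$. Now (AP1) and (antisym) give $\unit=0$, then $(\varnothing)$ gives $t=0$, and (P4) gives $t\succeq 0$.
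\end{proof}

\begin{theorem}[Completeness]\label{thm:complete}
Let $c,d\colon n\to m$ be circuits of $\IHP$, or of $\AIHP$. If $\sem c\subseteq\sem d$, then $c\subseteq d$ in that theory.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:naming} and Theorem~\ref{thm:nf}, write $c=\circuit{x}{\varphi}{y}$ and $d=\circuit{x}{\psi}{y}$, where $\psi$ is a list of inequalities $f\succeq 0$. It suffices to prove $\varphi\vdash f\succeq 0$ for each of them. Take a fresh variable $t$ and put
\[
\chi\ =\ \exists xy.(\varphi,\ t=f).
\]
The solutions of $\chi$ are the values of $f$ on $\sem c$. They are non-negative, because $\sem c\subseteq\sem d$. Hence $\chi\vdash t\succeq 0$ by Lemma~\ref{lem:onewire}. Substituting $f$ for $t$, we obtain
\[
\varphi\ \vdash\ \chi[f/t]\ \vdash\ f\succeq 0,
\]
where the first step takes $x,y$ themselves as witnesses.
\end{proof}

\begin{proposition}[Expressivity]\label{prop:express}
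The circuits of $\IHP$ denote exactly the polyhedral cones, and those of $\AIHP$ denote exactly the polyhedra.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:naming}, Theorem~\ref{thm:nf} and soundness, each circuit denotes the solutions of finitely many inequalities, which are homogeneous in the conic case. Conversely, Definition~\ref{def:circuit} gives a circuit for every such list of inequalities.
\end{proof}

In particular, $\mathsf{PC}_\field$ and $\mathsf{P}_\field$ are sub-props of $\mathsf{Rel}_\field$. The semantics maps onto them, preserves the order by soundness, and reflects it by Theorem~\ref{thm:complete}.

\begin{corollary}\label{cor:iso}
$\IHP\cong\mathsf{PC}_\field$ and $\AIHP\cong\mathsf{P}_\field$ as ordered props.
\end{corollary}

\begin{example}[Flow networks]
One of the laws used in~\cite{DPA} to compute maximum flows merges two parallel edges of capacities $k,l>0$. If $x$ is the total flow and $t$ the flow on the first edge, the two edges impose
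\[
\exists t.(k\succeq t,\ t\succeq 0,\ l\succeq x-t,\ x-t\succeq 0).
\]
Here $t$ has lower bounds $0$ and $x-l$, and upper bounds $k$ and $x$. By Lemma~\ref{lem:interpolation} the formula is equivalent to $k\succeq 0$, $k\succeq x-l$, $x\succeq 0$, $x\succeq x-l$. The first and last constraints follow from (AP1). The other two say $k+l\succeq x\succeq 0$, which is a single edge of capacity $k+l$.
\end{example}

\section{Conclusions and Future Work}

We have proved completeness for polyhedral cones and for polyhedra from one normal form, used twice: to split the larger circuit into half-spaces, and to project the smaller one onto a single wire. Apart from the bookkeeping of the constant, the difference between the two theories is confined to Lemma~\ref{lem:onewire}.

The stateful extension in~\cite{DPA} is deduced from the isomorphism in Corollary~\ref{cor:iso}, so it can rest on the present proof unchanged. The polar operator and the diagrammatic Weyl--Minkowski theorem of that paper have an interest of their own, and our argument does not produce them; it shows that completeness does not need them. It would be interesting to know whether projection onto one wire also shortens the completeness proof for piecewise-linear relations~\cite{GPLA}.

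\end{document}
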